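\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Factorials and harmonic numbers modulo almost all primes]
{Factorials, harmonic numbers and Ap\'ery numbers modulo almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The congruences $n!\equiv\lambda$ and $H_n\equiv\lambda$ modulo a prime $p$
are known to have $O(p^{2/3})$ solutions $n<p$. We lower the exponent to
$3/5+\varepsilon$ for almost all primes, unconditionally and uniformly
in~$\lambda$. For almost all primes, an interval of length
$p^{1/4-\varepsilon}$ contains only $O(1)$ solutions. The same estimates hold for
hypergeometric terms, for sums of rational functions and for the zeros
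of the Ap\'ery numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The two congruences
\begin{align}
n!&\equiv\lambda\pmod p,
\label{fact}
\\
H_n=\sum_{k=1}^n\frac1k&\equiv\lambda\pmod p,
\label{harm}
\end{align}
in which $p$ is prime and $0\le n<p$, have $O(N^{2/3})$ solutions among any
$N$ consecutive values of~$n$. For \eqref{fact} this is shown by Garaev, Luca
and Shparlinski~\cite{GLS}. For \eqref{harm} it is the estimate behind the work
of Sanna~\cite{Sa} and of Wu and Chen~\cite{WC} on the numerators of harmonic
numbers. A random model predicts $O(\log p)$ solutions in all. However, we know of no
earlier improvement of the exponent $2/3$, even for a set of primes of positive density.

We obtain one for almost all primes. It applies equally to
\begin{align}
\binom{2n}n&\equiv\lambda\pmod p \quad\text{for $p\nmid\lambda$},
\label{binom}
\\
\sum_{k=1}^n\frac1{k^s}&\equiv\lambda\pmod p \quad\text{for a fixed integer $s\ge2$},
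\label{harms}
\\
\sum_{k=0}^{n-1}k!&\equiv\lambda\pmod p,
\label{left}
\\
A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2&\equiv0\pmod p.
\label{apery}
\end{align}
Two rational numbers are called congruent modulo $p$ if their difference lies in
$p\mathbb Z_{(p)}$.

These examples belong to three general types. For each type and each prime $p$ we
define certain subsets of $\{0,1,\dots,p-1\}$, called \emph{fibres}.

\smallskip
(I) \emph{Products.} Let $R=f/g\ne\pm1$, where $f,g\in\mathbb Z[x]$ do not
vanish at positive integers, and put $u_n=R(1)\dotsm R(n)$. The fibres
are the sets $\{n:u_n\equiv\lambda\pmod p\}$ with $\lambda\in\mathbb Z$, $p\nmid\lambda$.

\smallskip
(II) \emph{Sums.} Let $R=f/g\ne0$, where $f,g\in\mathbb Z[x]$ and $g$ does not
vanish at positive integers, and put $u_n=R(1)+\dots+R(n)$. The fibres
are the sets $\{n:u_n\equiv\lambda\pmod p\}$ with $\lambda\in\mathbb Z$.

\smallskip
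(III) \emph{Three-term recurrences.} Let $a,b,c\in\mathbb Z[x]$ be nonzero, and suppose that
\begin{equation}
\rho(x)=\frac{a(x-1)c(x)}{b(x-1)b(x)}
\quad\text{has a finite limit $\rho(\infty)<\frac14$}.
\label{rho}
\end{equation}
The fibres are the sets $\{n:u_n=0,\ u_{n+1}\ne0\}$, where
$u_0,\dots,u_p\in\mathbb F_p$ is any solution of
\begin{equation}
a(n)u_{n+1}=b(n)u_n-c(n)u_{n-1}\quad\text{for $1\le n\le p-1$}.
\label{rec}
\end{equation}

\smallskip
Fix polynomials of one of these types. Write $M_p(N)$ for the largest number of
elements that a fibre modulo $p$ has among $N$ consecutive integers.
Implied constants depend at most on the fixed polynomials and on~$\varepsilon$.

\begin{maintheorem}
There is a constant $Z_0$ such that
\begin{equation}
\sum_{p:\,M_p(N)\ge Z}\log p\ll\frac{N^4\log N}{Z^5}
\quad\text{for $Z_0\le Z\le N^{2/3}$},
\label{T1}
\end{equation}
with no restriction on the size of~$p$. Moreover, for $0<\varepsilon\le1/15$
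there is a set $\mathcal E_\varepsilon$ of primes, with $O(X^{1-5\varepsilon}\log X)$
elements up to~$X$, such that every prime $p\notin\mathcal E_\varepsilon$ satisfies
\begin{equation}
M_p(N)\ll1+N^{4/5}p^{-1/5+\varepsilon}\quad\text{for all $1\le N\le p$}.
\label{T2}
\end{equation}
In particular, for each of the congruences \eqref{fact}--\eqref{apery} and all primes outside
such a set,
\begin{equation}
\#\{\text{solutions $n$ with $0\le n<p$}\}\ll p^{3/5+\varepsilon},
\label{T3}
\end{equation}
uniformly in~$\lambda$.
\end{maintheorem}

For $N\le p^{1/4-2\varepsilon}$ the estimate \eqref{T2} reads $M_p(N)\ll1$, which is
best possible. The theorem falls short of the expected truth in two ways. It has an
exceptional set, so the problem of improving $2/3$ for \emph{every} prime remains open.
Also, the bound \eqref{T3} is still far from the predicted $O(\log p)$.

The known argument uses pairs of solutions. If $n$ and $n+d$ solve \eqref{fact}, then $n$ is
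one of the at most $d$ roots of $(x+1)\dotsm(x+d)-1$ modulo~$p$. We keep these polynomials
but use longer strings of solutions. Such a string makes $n$ a common root modulo $p$ of two
polynomials with no common complex root. This produces one nonzero integer, independent
of $p$ and $\lambda$, which is divisible by a high power of almost every prime that has a large fibre.

Counting exceptional primes as the divisors of one integer is a familiar device.
It is used for multiplicative orders by Erd\H os and Murty~\cite{EM}. It is combined with
resultants and a finiteness statement in characteristic zero by Chang, Kerr, Shparlinski
and Zannier~\cite{CKSZ}. For factorials, Klurman and Munsch~\cite{KM} average over primes
in a different way in order to count omitted residue classes.

Section~\ref{s2} constructs the polynomials and controls their common complex roots.
The estimates \eqref{T1}--\eqref{T3} are proved in Section~\ref{s3}.
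In Section~\ref{s4} we apply them to value sets and to the numerators of harmonic numbers.

\section{Gap polynomials}
\label{s2}

Let $\|G\|$ be the sum of the absolute values of the coefficients of a polynomial~$G$.
A \emph{gap system} consists of nonzero polynomials $Q,G_1,G_2,\ldots\in\mathbb Z[x]$
and an integer $B\ge0$ with the following properties.
\begin{itemize}
\item[(G1)] We have $\deg G_d\ll d$ and $\log\|G_d\|\ll d\log2d$.
\item[(G2)] If $n$ and $n+d$ lie in one fibre modulo $p$, with $d\ge1$, then $p\mid G_d(n)$.
\item[(G3)] For each $\theta\in\mathbb C$, at most $B$ indices $d\ge1$ satisfy
\begin{equation}
G_d(\theta)=0\quad\text{and}\quad Q(\theta)Q(\theta+1)\dotsm Q(\theta+d)\ne0.
\label{reg}
\end{equation}
\end{itemize}
It is essential that $B$ does not depend on~$\theta$. In each of the three
constructions below, (G1) follows at once from the inequalities
$\|FG\|\le\|F\|\,\|G\|$ and $\|F(x+j)\|\le(1+j)^{\deg F}\|F\|$ for $j\ge0$.

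\begin{lemma}
\label{L1}
Every product of type \textup{(I)} has a gap system.
\end{lemma}

\begin{proof}
Take $Q=fg$, $B=2\max(\deg f,\deg g)$ and
$$
G_d(x)=\prod_{j=1}^df(x+j)-\prod_{j=1}^dg(x+j).
$$
If $u_n\equiv u_{n+d}\equiv\lambda\not\equiv0\pmod p$, then the identity
$$
u_{n+d}\prod_{j=1}^dg(n+j)=u_n\prod_{j=1}^df(n+j)
$$
gives (G2).

For $\theta\in\mathbb C$ consider the real polynomial
$$
W(t)=f(\theta+t)f(\bar\theta+t)-g(\theta+t)g(\bar\theta+t),
$$
which has degree at most~$B$. Suppose that it vanishes identically. Then
$R(z)R(z+\delta)=1$ with $\delta=\bar\theta-\theta$. If $\delta\ne0$, the rational
function $R$ has period $2\delta$ and is constant. Hence $R^2=1$ whether or not $\delta=0$,
and this is excluded. Thus $W\ne0$.

Let $d_1<\dots<d_s$ satisfy \eqref{reg}, and put $d_0=0$. For $1\le i\le s$ we have
$$
\prod_{d_{i-1}<j\le d_i}|R(\theta+j)|=1.
$$
The numbers $W(j)=|f(\theta+j)|^2-|g(\theta+j)|^2$ in this range are therefore neither
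all positive nor all negative. So $W$ has a zero in each of the $s$ disjoint intervals
$[d_{i-1}+1,d_i]$, and $s\le B$. This is (G3).

Finally, for large real $\theta$ neither $W(t)$ nor $Q(\theta+t)$ has a zero $t\ge0$.
The same reasoning then gives $G_d(\theta)\ne0$ for all $d$, so no $G_d$ is the zero polynomial.
\end{proof}

\begin{lemma}
\label{L2}
Every sum of type \textup{(II)} has a gap system.
\end{lemma}

\begin{proof}
Take $Q=g$, $B=\deg f+\deg g$ and
$$
G_d(x)=\prod_{j=1}^dg(x+j)\cdot\sum_{j=1}^dR(x+j)\in\mathbb Z[x].
$$
Then $G_d(n)=(u_{n+d}-u_n)\prod_{j=1}^dg(n+j)$, which gives (G2).
Since $R$ has a constant sign at large real arguments, $G_d\ne0$.

For $\theta\in\mathbb C$, write $f(\theta+t)g(\bar\theta+t)=W_1(t)+\sqrt{-1}\,W_2(t)$ with
real polynomials $W_1,W_2$. At least one of them is nonzero; call it~$W$. For real $t$
we have, away from the poles,
$$
R(\theta+t)=\frac{W_1(t)+\sqrt{-1}\,W_2(t)}{|g(\theta+t)|^2}.
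$$
If $d_1<\dots<d_s$ satisfy \eqref{reg} and $d_0=0$, it follows that
$$
\sum_{d_{i-1}<j\le d_i}\frac{W(j)}{|g(\theta+j)|^2}=0\quad\text{for $1\le i\le s$}.
$$
Again $W$ has a zero in each interval $[d_{i-1}+1,d_i]$, so $s\le\deg W\le B$.
\end{proof}

The next proof uses the invariant half-plane from the parabola theorem
for continued fractions, due to Scott and Wall~\cite{SW}.

\begin{lemma}
\label{L3}
Every recurrence of type \textup{(III)} has a gap system.
\end{lemma}

\begin{proof}
Take $Q=ac$, and define $G_0=0$, $G_1=1$ and
\begin{equation}
G_{d+1}(x)=b(x+d)G_d(x)-a(x+d-1)c(x+d)G_{d-1}(x)\quad\text{for $d\ge1$}.
\label{cont}
\end{equation}
If a solution of \eqref{rec} has $u_n=0$, then induction on $d$ gives
$$
a(n+1)\dotsm a(n+d-1)\,u_{n+d}=G_d(n)\,u_{n+1}\quad\text{in $\mathbb F_p$}
$$
for $1\le d\le p-n$. This proves (G2).

By \eqref{rho} we have $|\rho(\infty)|+\rho(\infty)<1/2$. Hence there is an integer $T\ge1$ such that
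\begin{equation}
b(z-1)b(z)\ne0\quad\text{and}\quad|\rho(z)|+\Re\rho(z)\le\frac12
\quad\text{for $|z|\ge T$}.
\label{par}
\end{equation}
Fix $\theta\in\mathbb C$ and write $w_j=G_j(\theta)$. We claim that
\begin{equation}
\begin{gathered}
\text{if $0\le i<k$, $w_i=0$, $w_{i+1}\ne0$ and $|\theta+j|\ge T$ for $i\le j\le k$,}\\
\text{then $w_k\ne0$.}
\end{gathered}
\label{claim}
\end{equation}
To see this, we show successively for $j=i+1,\dots,k-1$ that
$$
t_j=\frac{w_{j+1}}{b(\theta+j)w_j}
$$
is defined and satisfies $\Re t_j\ge1/2$. We have $t_{i+1}=1$. If $\Re t_{j-1}\ge1/2$, then
$w_j\ne0$ and $|1/t_{j-1}-1|\le1$. By \eqref{cont} we have $t_j=1-\rho(\theta+j)/t_{j-1}$,
so \eqref{par} gives
$$
\Re t_j\ge1-\Re\rho(\theta+j)-|\rho(\theta+j)|\ge\frac12.
$$
This proves \eqref{claim}. Its case $\theta=T$, $i=0$ shows that $G_d\ne0$ for all $d\ge1$.

Now let $i<k$ be two indices satisfying \eqref{reg}. Then $w_{i+1}\ne0$. Otherwise we could run
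\eqref{cont} backwards, since the values of $a$ and $c$ involved are nonzero, and get $w_1=0$.
By \eqref{claim}, there is a $j$ with $i\le j\le k$ and $|\theta+j|<T$.

The integers $j$ with $|\theta+j|<T$ form an interval, possibly empty, with at most $2T+1$ elements.
Its complement in $\mathbb Z$ consists of at most two intervals. By what we have just shown, each of them
contains at most one index satisfying \eqref{reg}. So (G3) holds with $B=2T+3$.
\end{proof}

We also need two standard facts on resultants; for the first, see also~\cite{GGIS}.
Let $\mu(F)$ be the logarithmic Mahler measure of~$F$. It is additive on products, and
$0\le\mu(F)\le\log\|F\|$ for every nonzero $F\in\mathbb Z[x]$.

\begin{lemma}
\label{L4}
Let $F_1,F_2\in\mathbb Z[x]$ be primitive polynomials of positive degrees $m_1,m_2$
with no common complex root. If they have $\nu$ distinct common roots in $\mathbb F_p$, then
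$p^\nu$ divides the nonzero integer $\Res(F_1,F_2)$. Furthermore,
\begin{equation}
\log|\Res(F_1,F_2)|\le m_1m_2\log2+m_2\,\mu(F_1)+m_1\,\mu(F_2).
\label{res}
\end{equation}
\end{lemma}

\begin{proof}
Up to sign, the resultant is the determinant of the map $(U,V)\mapsto UF_1+VF_2$
from pairs with $\deg U<m_2$, $\deg V<m_1$ to polynomials of degree less than $m_1+m_2$.
Modulo $p$, every polynomial in the image vanishes at the $\nu$ common roots.
Since $F_1$ is primitive, $\nu\le m_1$, so these $\nu$ linear conditions are independent.
The matrix thus has corank at least $\nu$ modulo $p$, and its determinant is divisible by~$p^\nu$.

For \eqref{res}, write the resultant as a product over pairs of roots $\alpha,\beta$ and use
$|\alpha-\beta|\le2\max(1,|\alpha|)\max(1,|\beta|)$.
\end{proof}

\section{Proofs of the estimates}
\label{s3}

\begin{proof}[Proof of~\textup{\eqref{T1}}]
Choose a gap system by Lemma \ref{L1}, \ref{L2} or~\ref{L3}. Put
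$$
Z_0=4(B+2)(\deg Q+1)\quad\text{and}\quad K=\biggl\lceil\frac{4(B+1)N}Z\biggr\rceil,
$$
and suppose that $Z_0\le Z\le N^{2/3}$. Then $K\ll N/Z$ and $\log2K\ll\log N$.

Let $\mathcal F$ be the set of nonconstant primitive irreducible factors of
$G_1\dotsm G_K$, normalized to have positive leading coefficient. Their product divides
$G_1\dotsm G_K$ in $\mathbb Z[x]$, so (G1) gives
$$
\sum_{F\in\mathcal F}\deg F\ll K^2
\quad\text{and}\quad
\sum_{F\in\mathcal F}\mu(F)\ll K^2\log2K.
$$
Define the positive integer
$$
\Delta=\prod_{\{F,F'\}}|\Res(F,F')|,
$$
where the product is over unordered pairs of distinct members of~$\mathcal F$. Summing \eqref{res}
over these pairs, we find that
\begin{equation}
\log\Delta\ll K^4\log2K.
\label{size}
\end{equation}
Let $\mathcal P_0$ be the set of primes dividing the content of one of $Q,G_1,\dots,G_K$.
By (G1) again,
\begin{equation}
\sum_{p\in\mathcal P_0}\log p\ll K^2\log2K.
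\label{content}
\end{equation}
We shall show that
\begin{equation}
\operatorname{ord}_p\Delta\ge\frac Z2
\quad\text{if $p\notin\mathcal P_0$ and $M_p(N)\ge Z$}.
\label{div}
\end{equation}

For such a prime, some fibre contains integers $n_1<\dots<n_m$ with $m\ge Z$ and $n_m-n_1<N$.
Consider the windows
$$
I_i=[n_i,n_{i+B+1}]\quad\text{for $1\le i\le m-B-1$}.
$$
Each gap $n_{j+1}-n_j$ contributes to at most $B+1$ windows, so their lengths add up to at
most $(B+1)N$. Hence at most $Z/4$ windows are longer than~$K$. Next, $Q$ has at most
$\deg Q$ roots modulo $p$ in $[0,p-1]$, and each of them lies in at most $B+2$ windows.
Call a window \emph{good} if it has length at most $K$ and contains none of these roots.
The number of good windows is at least
$$
Z-(B+1)-\frac Z4-(B+2)\deg Q\ge\frac{3Z}4-\frac{Z_0}4\ge\frac Z2.
$$

Let $I_i$ be good. Write $n=n_i$ and $d_s=n_{i+s}-n$ for $1\le s\le B+1$. The $d_s$ are
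distinct and at most $K$, and $p\mid G_{d_s}(n)$ by (G2). Since $p\notin\mathcal P_0$,
each $G_{d_s}$ has a factor $F_s\in\mathcal F$ with $p\mid F_s(n)$.

Suppose that all the $F_s$ equal one polynomial $F$, and let $\theta$ be a complex root of~$F$.
Then $G_{d_s}(\theta)=0$ for all $B+1$ values of~$s$. By (G3), we must have $Q(\theta+j)=0$ for some
$j$ with $0\le j\le d_{B+1}$. As $F$ is primitive and irreducible, it divides $Q(x+j)$ in
$\mathbb Z[x]$. Hence $p\mid Q(n+j)$, which is impossible because $n+j$ lies in a good window.

Thus the left end of every good window is a common root modulo $p$ of two distinct members
of~$\mathcal F$. These left ends are distinct modulo $p$, and there are at least $Z/2$ of them.
Applying Lemma~\ref{L4} to each pair of members of $\mathcal F$, we obtain \eqref{div}.

By \eqref{size}, \eqref{content} and \eqref{div},
$$
\sum_{p:\,M_p(N)\ge Z}\log p
\le\frac{2\log\Delta}Z+\sum_{p\in\mathcal P_0}\log p
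\ll\biggl(\frac{N^4}{Z^5}+\frac{N^2}{Z^2}\biggr)\log N.
$$
The first term dominates because $Z^3\le N^2$.
\end{proof}

\begin{proof}[Proof of~\textup{\eqref{T2}}]
For powers of two $X$ and $Y$ with $Z_0^{3/2}\le Y\le X$, put
$$
Z(X,Y)=\max\bigl(Z_0,\,Y^{4/5}X^{-1/5+\varepsilon}\bigr).
$$
Since $Y^{2/15}\le X^{1/5-\varepsilon}$, we have $Z(X,Y)\le Y^{2/3}$. By \eqref{T1},
the number of primes $p\in(X/2,X]$ with $M_p(Y)\ge Z(X,Y)$ is
$$
\ll\frac{Y^4\log Y}{Z(X,Y)^5\log X}\le X^{1-5\varepsilon}.
$$
Let $\mathcal E_\varepsilon$ be the union of these sets of primes over all pairs $X,Y$.
There are $O(\log X)$ values of $Y$ for each $X$, so $\mathcal E_\varepsilon$ has the stated
counting function.

Now let $p\notin\mathcal E_\varepsilon$ and $1\le N\le p$. If $N<Z_0^{3/2}$, then
$M_p(N)\le N\ll1$. Otherwise choose powers of two with $N\le Y<2N$ and $p\le X<2p$.
Then $Y\le X$, and
$$
M_p(N)\le M_p(Y)<Z(X,Y)\ll1+N^{4/5}p^{-1/5+\varepsilon},
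$$
as required.
\end{proof}

\begin{proof}[Proof of~\textup{\eqref{T3}}]
By \eqref{T2} with $N=p$, it is enough to recognize each nonempty set of solutions as a fibre.

The congruences \eqref{fact} and \eqref{binom} are of type (I), with $R(x)=x$ and
$R(x)=(4x-2)/x$ respectively; note that \eqref{fact} has no solution $n<p$ when $p\mid\lambda$.
The congruences \eqref{harm} and \eqref{harms} are of type (II), with $R(x)=1/x$ and $R(x)=1/x^s$.

For \eqref{left}, the numbers $u_n=\sum_{k<n}k!-\lambda$ satisfy
$$
u_{n+1}=(n+1)u_n-nu_{n-1}
$$
for every $\lambda$, and here $\rho(x)=1/(x+1)$. Since $u_{n+1}-u_n=n!$ is prime to $p$ for $n<p$,
the solutions form a fibre of type (III).

For \eqref{apery} we use Ap\'ery's recurrence \cite{Po},
$$
(n+1)^3A_{n+1}=(2n+1)(17n^2+17n+5)A_n-n^3A_{n-1},
$$
which has $\rho(\infty)=1/34^2$. If $p$ divided both $A_n$ and $A_{n+1}$ for some $n<p$, then
running the recurrence backwards would give $p\mid A_0=1$. So these solutions also form
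a fibre of type (III).
\end{proof}

\section{Value sets and harmonic numerators}
\label{s4}

The identity $n=n!/(n-1)!$ shows that $N$ consecutive factorials below $p!$ occupy
$\gg N^{1/2}$ residue classes modulo~$p$. For the full range $N=p$, the lower bound was raised to
$(\sqrt2+o(1))p^{1/2}$ in~\cite{GSSV}, and recently to $\gg p^{8/15}$ by Hu~\cite{Hu}.
Our estimate does not improve these results for $N=p$. In short intervals, however, it gives
the true order of magnitude for almost all primes.

\begin{corollary}
\label{C1}
Let $0<\varepsilon\le1/15$. For all but $O(X^{1-5\varepsilon}\log X)$ primes $p\le X$,
and for every set $I\subset[0,p-1]$ of $N$ consecutive integers, each of
$\{n!\bmod p:n\in I\}$ and $\{H_n\bmod p:n\in I\}$ has
$$
\gg\min\bigl(N,\,N^{1/5}p^{1/5-\varepsilon}\bigr)
$$
elements.
\end{corollary}

\begin{proof}
There are at least $N/M_p(N)$ values, and \eqref{T2} applies.
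\end{proof}

This bound has order $N$ for $N\le p^{1/4-2\varepsilon}$, and its order exceeds $N^{1/2}$
throughout the range $N\le p^{2/3-4\varepsilon}$.

Let $J_p$ be the set of all $n\ge1$ for which $p$ divides the numerator of~$H_n$.
Eswarathasan and Levine~\cite{EL} conjectured that $J_p$ is finite. Sanna~\cite{Sa} proved that
it has at most $129p^{2/3}x^{0.765}$ elements up to $x$, and Wu and Chen~\cite{WC}
obtained the bound $3x^{2/3+1/(25\log p)}$. For almost all primes we can lower the exponent,
uniformly in $x$ and~$p$.

\begin{corollary}
\label{C2}
Let $0<\varepsilon\le1/15$. For all but $O(X^{1-5\varepsilon}\log X)$ primes $p\le X$,
$$
\#(J_p\cap[1,x])\ll x^{3/5+2\varepsilon}\quad\text{for all $x\ge1$},
$$
where the implied constant depends only on~$\varepsilon$.
\end{corollary}

\begin{proof}
We use the digit recursion of~\cite{EL}. For odd $p$ and $n=pm+r$ with $0\le r<p$,
$$
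H_n-\frac{H_m}p=\sum_{\substack{k\le n\\p\nmid k}}\frac1k\equiv H_r\pmod p,
$$
where $H_0=0$. So $H_n\equiv0\pmod p$ forces $H_m\equiv0\pmod p$ and $H_r\equiv-H_m/p\pmod p$.
Each such $m$ therefore gives at most $M_p(p)$ values of~$n$. If $p^k\le x<p^{k+1}$ and
$N=\lfloor x/p^k\rfloor+1$, it follows that
$$
\#(J_p\cap[1,x])\le M_p(N)M_p(p)^k.
$$
For $p\notin\mathcal E_\varepsilon$, the estimate \eqref{T2} gives a constant $C$ such that
$M_p(L)\le CL^{3/5+\varepsilon}$ for all $L\le p$. Discard also the finitely many primes with
$p^\varepsilon<C$. Then $C^k\le x^\varepsilon$, and the right-hand side above is at most
$2Cx^{3/5+2\varepsilon}$.
\end{proof}

The exceptional primes enter at one point. We know only the size of the integer $\Delta$ in
Section~\ref{s3}, so we cannot rule out that a given prime divides it to a high power.
The hypothesis \eqref{rho}, on the other hand, is needed only to construct a gap system.
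The main theorem therefore extends to any other three-term recurrence whose polynomials
\eqref{cont} are nonzero and satisfy (G3).

\end{document}
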